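\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\thalf}{\tfrac12}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
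\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Murmurations and upper bounds for ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We obtain murmurations over primes, with a power-saving error term, for elliptic curves of fixed root number ordered by height. We assume GRH and an upper bound for an average of ratios of $L$-functions, but no asymptotic formula. Cowan's theorem on this problem assumes a full ratios conjecture and two hypotheses on conductors, and saves a power of a logarithm. We show unconditionally that the conjecture assumed there is false, and we correct the resulting murmuration function. Under a similar upper bound we also deduce the conjecture of Sawin and Sutherland. The main new tool is an unconditional estimate for family averages of M\"obius-like sums whose length exceeds the conductor.
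\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

He, Lee, Oliver, and Pozdnyakov \cite{HLOP} found numerically that the mean of $a_p$, over elliptic curves of given rank and similar conductor, oscillates with $p$. Such \emph{murmurations} have since been established for several families of automorphic forms \cite{Zub,BBLLD,LOP}. For elliptic curves ordered by height, Sawin and Sutherland \cite{SS} and Kumar \cite{Kum} have unconditional results. In these the primes are replaced by all integers, or by the integers with no prime factor below a fixed bound. Over the primes themselves there are a conjecture \cite[Conj.\ 1]{SS} and a conditional theorem of Cowan \cite[Thm.\ 1.1]{Cow}. That theorem assumes the ratios conjecture of David, Huynh, and Parks \cite[Conj.\ 3.7]{DHP} for the curves of one root number, together with two hypotheses on the conductors of those curves. Its error term is $O((\log H)^{-5/6})$.

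In this paper we replace these assumptions by an upper bound, save a power of $H$, and correct the main term. Fix $a_*,b_*>0$ and nonempty sets $\Sigma_p\subseteq(\Z/p\Z)^2$ for $p=2,3$. Put $\Delta\coloneqq-16(4a^3+27b^2)$, and let $\cF(H)$ be the set of curves $y^2=x^3+ax+b$ with $a,b\in\Z$ and
\[
\Delta\ne0,\qquad |a|\le a_*H^{\frac13},\qquad |b|\le b_*H^{\frac12},\qquad (a,b)\bmod p\in\Sigma_p\ \ (p=2,3),\qquad p^4\mid a\Rightarrow p^6\nmid b .
\]
This includes the families of \cite{Cow}, \cite{DHP}, and \cite{SS}. Write $\E_H$ for the average over $\cF(H)$, write $N_E$ and $\omega_E$ for the conductor and root number, and set $\cF(H)^\omega\coloneqq\{E\in\cF(H):\omega_E=\omega\}$. All $L$-functions have centre $\thalf$. GRH refers to $\zeta(s)$ and to the $L$-functions of elliptic curves over $\Q$.

\begin{hypothesis}\label{hyp}
There is $0<\eta\le\frac1{100}$ such that, for $z=0$ and for $z=\alpha$, and for every $\eps>0$,
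\begin{equation}\label{eq:R}
\E_H\!\left[\left(\frac{N_E}{H}\right)^{\!z}\frac{L(\frac12+\alpha,E)}{L(\frac12+\gamma,E)}\right]\ll_\eps H^\eps
\qquad\text{when }\ \Re\alpha=-\eta,\quad \Re\gamma\ge\eps,\quad |\Im\alpha|,|\Im\gamma|\le H^{\frac23}.
\end{equation}
\end{hypothesis}

When $\eta=0$, GRH gives \eqref{eq:R} for each curve separately. The hypothesis asks that this Lindel\"of bound persist on average slightly to the left of the critical line. It follows from a correctly formulated ratios conjecture with any power saving; see Remark \ref{rem:conj}.

To state the main term, let $\Omega_\infty\coloneqq[-a_*,a_*]\times[-b_*,b_*]$, and let $\Omega_p\subseteq\Z_p^2$ be cut out by the conditions at $p$ in the definition of $\cF(H)$. Let $\av{\cdot}_v$ denote the mean over $\Omega_v$ for Lebesgue or Haar measure, and $\av{\cdot}$ the mean over $\prod_v\Omega_v$. The Euler factor $L_p(s)$ and the $p$-part $\iota_p$ of the integer $\iota\coloneqq|\Delta|/N_E$ are functions on $\Omega_p$. For any $0<\sigma\le\frac1{100}$, define
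\begin{equation}\label{eq:Psi}
\Psi(y)\coloneqq\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}\frac{\Gamma(1-r)}{\Gamma(1+r)}\av{|\Delta|^{-r}}_\infty\prod_p\left[\frac{p}{p-1}\av{\iota_p^{\,r}\,\frac{L_p(\frac12-r)}{L_p(\frac12+r)}}_{\!p}\right](4\pi^2y)^r\,\frac{dr}{r+\frac12}.
\end{equation}
The product and the integral converge absolutely. Let $\alpha_p,\overline\alpha_p$ be the Satake parameters of $E$ at a good prime $p$.

\begin{theorem}\label{thm:main}
Assume GRH and Hypothesis \ref{hyp}. There is $\delta>0$, depending only on $\eta$, such that for $\omega\in\{\pm1\}$ and $2/H\le y\le H^\delta$,
\[
\frac1{\#\cF(H)^\omega}\sum_{E\in\cF(H)^\omega}\frac1{\sqrt{Hy}}\sum_{\substack{p^k<Hy\\ p\,\nmid N_E}}\left(\alpha_p^k+\overline\alpha_p^k\right)\log p
=\omega\,\Psi(y)-1+O\!\left((Hy)^{-\delta}\right).
\]
\end{theorem}

The function $\Psi$ does not occur in the hypothesis. It is produced by the proof, and it is not the function in \cite[Thm.\ 1.1]{Cow}. There $\iota_p^{\,r}$ and the ratio of Euler factors are averaged separately, although they are correlated (Remark \ref{rem:differ}). The discrepancy comes from the conjecture assumed in \cite{Cow}, which we disprove. Let $Z(\alpha,\gamma)$ be the meromorphic continuation of $\prod_p\langle L_p(\thalf+\alpha)/L_p(\thalf+\gamma)\rangle_p$, and put
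\[
R_E(\alpha,\gamma)\coloneqq\frac{L(\frac12+\alpha,E)}{L(\frac12+\gamma,E)},\qquad G(\alpha)\coloneqq(2\pi)^{2\alpha}\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)}.
\]

\begin{theorem}\label{thm:false}
Fix $\omega\in\{\pm1\}$, $0<\sigma\le\frac1{100}$, and $\delta>0$. Unconditionally, the estimate
\begin{equation}\label{eq:false}
\frac1{\#\cF(H)^\omega}\sum_{E\in\cF(H)^\omega}\Big[R_E(\alpha,\gamma)-Z(\alpha,\gamma)-\omega\,G(\alpha)N_E^{-\alpha}Z(-\alpha,\gamma)\Big]\ll H^{-\sigma-\delta}
\end{equation}
cannot hold uniformly for $\Re\alpha=\sigma$, $|\Im\alpha|\le H^\delta$, and $\gamma$ in compact subsets of $\Re\gamma>0$. In particular, \cite[Conj.\ 3.7]{DHP} with $\cF(H)$ replaced by $\cF(H)^\omega$ is false, even if its error term is weakened to an arbitrary fixed power saving.
\end{theorem}

Our method also applies when $p$ is compared with $N_E$ instead of $H$.

\begin{theorem}\label{thm:SS}
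Let $\cF(H)$ consist of all elliptic curves over $\Q$ with $\max(4|a|^3,27b^2)\le H$. Assume GRH, also for the symmetric squares of these curves, and assume \eqref{eq:R} for $z=i\tau$, uniformly for $-1\le\tau\le1$. Then, for fixed $0<C_1<C_2$,
\[
\E_H\Bigg[\frac{\log\big(N_E\frac{C_1+C_2}2\big)}{N_E}\sum_{C_1N_E<p\le C_2N_E}\omega_E\,a_p(E)\Bigg]=\int_{C_1}^{C_2}M(u)\,du+O\!\left(\frac1{\log H}\right),
\]
where $M$ is the Bessel series \eqref{eq:M}. That is, \cite[Conj.\ 1]{SS} holds.
\end{theorem}

Let $\lambda_E$ and $\mu_E$ be the Dirichlet coefficients of $L(s,E)$ and $1/L(s,E)$. Our sums over primes are sums of $\lambda_E(n)\mu_E(m)\log m$. As in the asymptotic sieve for primes \cite{FI}, an upper bound disposes of the terms in which both variables are large, and the other terms must be evaluated. Those with $m$ small yield to the functional equation, which absorbs the root number as in \cite{SS}. Those with $n$ small require the following result, which does not use Hypothesis \ref{hyp}.

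\begin{theorem}\label{thm:moebius}
Assume GRH. There is an absolute constant $c>0$ such that, for $n\le H^c$ and $1\le x\le H^{1+c}$,
\[
\E_H\Big[\lambda_E(n)\sum_{m\le x}\mu_E(m)\Big]=\sum_{m\le x}\av{\lambda_E(n)\mu_E(m)}+O\!\left(x^{\frac12}H^{-c}\right).
\]
\end{theorem}

Here $x$ may exceed both the number of curves and their conductors. For comparison, Young's treatment of sums over primes in this family \cite{You}, which also assumes GRH, reaches $x=H^{7/9-\eps}$; see also \cite{BZ}.

Theorems \ref{thm:main} and \ref{thm:SS} remain conditional. We have not been able to deduce \eqref{eq:R} from GRH, and its special case $z=\alpha=-\gamma$ already implies that root numbers are equidistributed. Also, our range $y\le H^\delta$ contains the murmuration regime $y\asymp1$, but it is shorter than the range stated in \cite{Cow}.

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec:height} determines the joint distribution of conductors and Euler factors.
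\item Section \ref{sec:long} proves Theorem \ref{thm:moebius}, by way of the unconditional Theorem \ref{thm:rho}.
\item Section \ref{sec:murm} proves Theorem \ref{thm:main}.
\item Section \ref{sec:density} proves Theorem \ref{thm:SS}.
\item Section \ref{sec:false} proves Theorem \ref{thm:false}.
\end{itemize}

\section{Elliptic curves ordered by height}\label{sec:height}

\subsection{Notation and standard estimates}

The letters $c$ and $C$ denote small and large positive constants, and $\eps>0$ is arbitrarily small. All three may change from line to line. Implied constants may depend on these, on $\eta$, and on the family. We write $e(x)\coloneqq e^{2\pi ix}$ and $\fn\coloneqq N_E/H$. Inside $\av{\cdot}$, the symbol $\fn$ means $|\Delta|/\prod_p\iota_p$, with $\Delta$ evaluated on $\Omega_\infty$. Let $\Lambda_E(n)$ be the Dirichlet coefficients of $-L'/L(s,E)$, and let $\psi_E(x)\coloneqq\sum_{n\le x}\Lambda_E(n)$. The functional equation reads
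\begin{equation}\label{eq:FE}
\omega_EN_E^{\alpha}L(\thalf+\alpha,E)=G(\alpha)L(\thalf-\alpha,E).
\end{equation}
We have $G(\alpha)G(-\alpha)=1$, and $|G(\alpha)|\asymp(1+|\alpha|)^{-2\Re\alpha}$ for $|\Re\alpha|\le\thalf$.

For $p\ge5$, both $L_p(s)$ and $v_p(N_E)$ depend only on $(a,b)\in\Omega_p$ modulo $p$, and
\begin{equation}\label{eq:lambda}
\lambda_E(p)=-p^{-\frac12}\sum_{x\bmod p}\leg{x^3+ax+b}{p}.
\end{equation}
For $p=2,3$ they depend only on $(a,b)$ modulo a fixed power of $p$. Indeed, Tate's algorithm shows that they are locally constant where $\Delta\neq0$. Near a point of $\Omega_p$ with $\Delta=0$ we have $ab\ne0$, and the curve is a Tate curve twisted by $\Q_p(\sqrt{864b})$, so they are constant there too. The claim follows because $\Omega_p$ is compact.

Under GRH, the functions $L(s,E)^{\pm1}$ and $L'/L(s,E)$ are $\ll(N_E|s|)^\eps$ for $\Re s\ge\thalf+\eps$. For $L(s,E)$ itself this holds on $\Re s\ge\thalf$. Moreover, for $x\ge1$,
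\begin{equation}\label{eq:GRH}
\sum_{m\le x}\mu_E(m)\ll x^{\frac12}(xN_E)^\eps,\qquad \psi_E(x)\ll x^{\frac12}\log^2(xN_E).
\end{equation}
See \cite[\S5.7]{IK}.

We use the \emph{three lines theorem} in the following form. Let $f$ be holomorphic and of polynomial growth on $\sigma_0\le\Re s\le\sigma_1$, with $|f(s)|\le M_j(1+|s|)^C$ on $\Re s=\sigma_j$. Then $f(s)\ll M_0^{1-u}M_1^u(1+|s|)^C$ on $\Re s=(1-u)\sigma_0+u\sigma_1$. To get this at $s_0$, apply the usual statement to $f(s)e^{(s-s_0)^2}$.

\subsection{Conductors}

Let $\mathcal B(H)$ be the set of all integer pairs with $|a|\le a_*H^{1/3}$, $|b|\le b_*H^{1/2}$, and $\Delta\ne0$. Let $d$ be the largest integer with $d^2\mid\Delta$. For $E\in\cF(H)$, every prime $p\ge5$ dividing $\Delta$ divides $N_E$, so $\iota\le6d^2$.

\begin{lemma}\label{lem:squares}
The subset of $\prod_p\Z_p^2$ on which $n^2\mid\Delta$ has measure $\ll n^{-5/3+\eps}$. For $Y\ge1$,
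\[
\sum_{\substack{(a,b)\in\mathcal B(H)\\ d>Y}}1\ll H^{\frac56+\eps}Y^{-\frac15},\qquad
\sum_{\substack{(a,b)\in\mathcal B(H)\\ d>Y}}\gcd(a,b)^{\frac12}\ll H^{\frac56+\eps}Y^{-\frac1{10}}.
\]
The proportion of $E\in\cF(H)$ with $N_E\le H^{1/2}$ is $O(H^{-1/30})$.
\end{lemma}

Since $16\mid\Delta$, the case $Y=1$ covers all of $\mathcal B(H)$.

\begin{proof}
We may assume $Y\ll H^{1/2}$. Given $a$, the number of $b\bmod n^2$ with $n^2\mid\Delta$ is $\ll n^\eps\gcd(a^3,n^2)^{1/2}$. Over $a\bmod n^2$, or over any range $0<|a|\le X$, the mean of $\gcd(a^3,n^2)^{1/2}$ is $\ll\sum_{g\mid n^2}g^{1/2-1/3}\ll n^{1/3+\eps}$. This gives the first claim. It also shows that the number of pairs with $a\ne0$ and $Y<d\le H^{3/10}$ is
\[
\ll H^{\frac13+\eps}\sum_{Y<n\le H^{3/10}}n^{\frac13}\big(H^{\frac12}n^{-2}+1\big)\ll H^{\frac56+\eps}\big(Y^{-\frac23}+H^{-\frac1{10}}\big).
\]
If $d>H^{3/10}$, then $kd^2+432b^2=-64a^3$ with $0<|k|\ll H^{2/5}$. For fixed $k$ and $a\ne0$ this has $O(H^\eps)$ solutions $(d,b)$ in our range, by the divisor bound in a quadratic algebra, as in Estermann \cite{Est}. These pairs therefore number $O(H^{5/6-1/10+\eps})$. Those with $a=0$ number $O(H^{1/2})$. This proves the first displayed bound.

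In the second sum, the pairs with $\gcd(a,b)\le Y^{1/5}$ are covered by the first bound. The others contribute
\[
\ll\sum_{Y^{1/5}<g\ll H^{1/2}}g^{\frac12}\big(H^{\frac56}g^{-2}+H^{\frac12}g^{-1}\big)\ll H^{\frac56}Y^{-\frac1{10}}+H^{\frac34},
\]
which is acceptable. Finally, if $N_E\le H^{1/2}$ then $|\Delta|\le H^{7/8}$ or $d\gg H^{3/16}$. The former leaves $O(H^{7/16})$ values of $b$ for each $a$. The latter holds for $O(H^{5/6-3/80+\eps})$ pairs. Now divide by $\#\cF(H)\asymp H^{5/6}$.
\end{proof}

The limiting distribution of $\fn$ alone was found in \cite{CowC}. We need it jointly with congruence data.

\begin{lemma}\label{lem:equi}
Let $\phi(a,b)$ be periodic modulo $q$, let $\chi$ be completely multiplicative, and suppose that $|\phi|,|\chi|\le1$ and $0\le\Re z\le2$. Then, with absolute $c$ and $C$,
\[
\E_H\big[\phi\,\chi(\iota)\,|\Delta/H|^z\big]=\av{\phi\,\chi(\iota)}\av{|\Delta|^z}_\infty+O\big((q(1+|z|))^CH^{-c}\big).
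\]
Also, $H^{-5/6}\#\cF(H)$ is a positive constant up to $O(H^{-c})$.
\end{lemma}

\begin{proof}
We evaluate $H^{-5/6}$ times the sum over $\cF(H)$. Let $Y$ be a small power of $H$. Replacing $|\Delta/H|$ by $\max(|\Delta/H|,1/Y)$ costs $O(Y^{-1/2})$, in the sum and in the corresponding integral. The archimedean weight then has Lipschitz constant $O((1+|z|)Y)$.

Let $\mathbf 1_p$ be the indicator function of $\Omega_p$, and put $u_p\coloneqq\mathbf 1_p\,\chi(\iota_p)$. For $p\ge5$ we have $u_p=1$ unless $p\mid d$. Expand
\[
\prod_pu_p=u_2u_3\sum_k\prod_{p\mid k}(u_p-1),
\]
where $k$ is squarefree and prime to $6$. Let $n_0$ be the largest divisor of $\Delta$ composed of primes dividing $6k$. Keep only the terms with $k\le Y$ and $n_0\le6Y^3$. Nothing is lost if $d\le Y$, and otherwise the loss is $O(d^\eps)$. By Lemma \ref{lem:squares}, this costs $O(H^\eps Y^{-1/5})$ in the sum and in the integral.

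For given $k$ and $n_0$, the remaining weight is periodic with period $O(qkn_0)$. Comparing the sum over each residue class with an integral costs $(qY(1+|z|))^{O(1)}H^{-1/3}$ in total. The case $\phi=\chi=1$, $z=0$ counts $\cF(H)$, and we divide by it.
\end{proof}

In particular, for $0\le\Re z\le2$,
\begin{equation}\label{eq:D}
\cD(n,m;z)\coloneqq\E_H\big[\fn^z\lambda_E(n)\mu_E(m)\big]-\av{\fn^z\lambda_E(n)\mu_E(m)}\ll\min\big\{(nm)^\eps,\ (nm(1+|z|))^CH^{-c}\big\}.
\end{equation}

\subsection{Ratios conjecture}

Define
\[
Z(\alpha,\gamma;z)\coloneqq\av{|\Delta|^z}_\infty\prod_p\av{\iota_p^{-z}\,\frac{L_p(\frac12+\alpha)}{L_p(\frac12+\gamma)}}_{\!p}\eqqcolon\frac{\zeta(1+2\gamma)}{\zeta(1+\alpha+\gamma)}A(\alpha,\gamma;z).
\]
For $\Re\alpha,\Re\gamma>\thalf$ and $\Re z\ge0$ this equals $\sum_{n,m}\av{\fn^z\lambda_E(n)\mu_E(m)}n^{-1/2-\alpha}m^{-1/2-\gamma}$. The case $z=0$ is the function $Z(\alpha,\gamma)$ of the introduction, which is computed in terms of Hecke traces in \cite{DHP}.

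\begin{lemma}\label{lem:A}
The function $A$ is holomorphic and bounded for $\Re\alpha,\Re\gamma>-\frac1{50}$ and $-\frac1{50}<\Re z<3$.
\end{lemma}

\begin{proof}
The subset of $\Omega_\infty$ on which $|\Delta|\le u$ has measure $O(u^{1/2})$, which handles the archimedean factor. By Lemma \ref{lem:squares}, $\langle|\iota_p^{-z}-1|\rangle_p\ll p^{-4/3}$. For $x_1\not\equiv x_2\bmod p$, the values of $x^3+ax+b$ at $x_1$ and $x_2$ are independent and uniform as $(a,b)$ varies modulo $p$. So \eqref{eq:lambda} gives
\begin{equation}\label{eq:moments}
\av{\lambda_E(p)}_p=0,\qquad\av{\lambda_E(p)^2}_p=1+O(1/p)\qquad(p\ge5).
\end{equation}
Bad reduction has probability $O(1/p)$. Expanding the ratio to second order, we find that the factor of $Z$ at $p$ is $1-p^{-1-\alpha-\gamma}+p^{-1-2\gamma}+O(p^{-4/3})$.
\end{proof}

\begin{remark}\label{rem:conj}
If one follows the recipe of \cite{CFZ} and averages $N_E^{-\alpha}$ together with the Dirichlet coefficients, then the prediction for fixed root number is
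\[
\frac2{\#\cF(H)}\sum_{E\in\cF(H)^\omega}R_E(\alpha,\gamma)=Z(\alpha,\gamma;0)+\omega\,G(\alpha)H^{-\alpha}Z(-\alpha,\gamma;-\alpha)+O(H^{-\delta}).
\]
Assume GRH, and suppose this holds for both signs and some small $\delta>0$, when $|\Re\alpha|\le\delta$, $\Re\gamma\ge\eps$, and $|\Im\alpha|,|\Im\gamma|\le H^{2/3}$. Adding the two formulas gives \eqref{eq:R} for $z=0$. Subtracting them and using \eqref{eq:FE} gives \eqref{eq:R} for $z=\alpha$. In both cases one may take $\eta=\delta/3$.
\end{remark}

\section{Long M\"obius sums}\label{sec:long}

For $\gcd(m,6)=1$ and any $a,b\in\Z$, define
\[
\rho_{a,b}(m)\coloneqq m^{-\frac32}\sum_{\substack{u\bmod m\\ \gcd(u,m)=1}}\ \sum_{x,y\bmod m}e\!\left(\frac{u(x^3+ax+b-y^2)}m\right).
\]
This is multiplicative in $m$, and $\rho_{a,b}(p)=-\lambda_E(p)=\mu_E(p)$ on $\Omega_p$. The idea that sums of this kind model the coefficients of $1/L$ is familiar from the circle method; see e.g.\ \cite{Wan}. What matters here is that the definition contains no M\"obius function, so Poisson summation can be applied in $m$. Compare the treatment of M\"obius sums in \cite{OAI}.

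\subsection{Model coefficients --- Unconditional}

\begin{theorem}\label{thm:rho}
There is an absolute constant $\theta>0$ with the following property. Let $q\le H^\theta$ be a multiple of $24$. Let $\Phi$ be smooth and supported in $\Omega_\infty$, with derivatives of each order $j\ge0$ bounded by $O_j(H^{j\theta})$. Then, for all $a_0,b_0$ and $1\le x\le H^{1+\theta}$,
\[
\sum_{(a,b)\equiv(a_0,b_0)\bmod q}\Phi\!\left(\frac a{H^{1/3}},\frac b{H^{1/2}}\right)\sum_{\substack{1<m\le x\\ \gcd(m,q)=1}}\rho_{a,b}(m)\ll x^{\frac12}H^{\frac56-\theta}.
\]
\end{theorem}

The final saving will come from the following standard type of estimate.

\begin{lemma}\label{lem:mixed}
Let $k$ be odd and squarefree, let $k^{1/2}\le X\le k$, let $I$ be an interval containing at most $X$ integers, and let $P$ be a real polynomial of degree at most $3$. Then
\[
S\coloneqq\sum_{n\in I}\leg nk e(P(n))\ll k^\eps X\big(k^{\frac12}/X\big)^{\frac1{36}}.
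\]
\end{lemma}

\begin{proof}
Three Weyl differencings make the phase constant in $n$. So, for certain subintervals $I_{\mathbf h}\subseteq I$,
\[
|S|^8\ll X^4\sum_{\mathbf h\in\Z^3\cap(-X,X)^3}\Bigg|\sum_{n\in I_{\mathbf h}}\ \prod_{\mathbf w\in\{0,1\}^3}\leg{n+\mathbf w\cdot\mathbf h}k\Bigg|.
\]
Put $B\coloneqq(X/k^{1/2})^{2/9}$. There are $O(k^\eps X^3/B)$ vectors $\mathbf h$ with $\gcd(k,\mathbf w\cdot\mathbf h)>B$ for some $\mathbf w\neq0$, and we treat these trivially. For any other $\mathbf h$, the polynomial $\prod_{\mathbf w}(n+\mathbf w\cdot\mathbf h)$ has a simple root at $0$ modulo each $p\mid k$, except for primes whose product is at most $B^7$. Completion and Weil's bound then show that the inner sum is $O(k^{1/2+\eps}B^{7/2})$. Hence $|S|^8\ll k^\eps X^8/B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rho}]
Write $X\lesssim Y$ to mean $X\ll H^{C\theta}Y$ with $C$ absolute. This absorbs logarithms and divisor functions. We may restrict $m$ to a subinterval of $[M,2M]$, where $2\le M\le x$. Choose a smooth $V$ that agrees on $\Z$ with the indicator function of this interval. We take $V$ supported in $[M/2,3M]$, with bounded total variation and with $V^{(j)}\ll_j1$. Put
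\[
U\coloneqq MH^{-\frac13},\qquad K\coloneqq MH^{-\frac12},\qquad J\coloneqq MH^{-\frac23},\qquad\varpi\coloneqq\tfrac1{20000}.
\]
Note that $UJ=K^2\lesssim M\lesssim H$.

\medskip\noindent\emph{Step 1: Poisson summation in $a$ and $b$.}
This step follows Young \cite{You}. Apply Poisson summation modulo $qm$, with dual variables $h$ and $k$. The sums over $a,b\bmod m$ force $u\equiv-\bar qk$ and $x\equiv h\bar k\bmod m$ in the definition of $\rho_{a,b}(m)$. In particular $\gcd(k,m)=1$, so $k\ne0$. The sum over $y$ is the Gauss sum $\epsilon_m\big(\frac{qk}m\big)\sqrt m$, where $\epsilon_m\in\{1,i\}$ depends on $m\bmod4$. Thus $m$ contributes
\[
\frac{H^{5/6}}{q^2m}\sum_{h,k}\phi(m,h)\,e\!\left(-\frac{h^3\,\overline{qk^2}}m\right)\widehat\Phi\!\left(\frac{hH^{1/3}}{qm},\frac{kH^{1/2}}{qm}\right),\qquad
\phi(m,h)\coloneqq\epsilon_m\leg{qk}m e\!\left(\frac{\bar m(ha_0+kb_0)}q\right).
\]
We set $\phi=0$ unless $\gcd(m,qk)=1$. Suppose $|k|=k'k''$ with $\gcd(k'',qk')=1$. Since $8\mid q$, quadratic reciprocity gives
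\begin{equation}\label{eq:phi}
\phi(m,h)=\phi'(m,h)\leg m{k''},\qquad\text{with $|\phi'|\le1$ and $\phi'$ periodic modulo $\operatorname{lcm}(q,\rad k')$.}
\end{equation}

Put $Q\coloneqq qk^2$, and use $\overline Q/m+\bar m/Q\equiv1/(Qm)\bmod1$. The decay of $\widehat\Phi$ lets us restrict to $|k|\lesssim K$, and insert a smooth cutoff to $|h|\lesssim U$. Up to a negligible error, our sum is then $H^{5/6}q^{-2}\sum_{0<|k|\lesssim K}\Sigma_k$, where
\[
\Sigma_k\coloneqq\frac1M\sum_{m,h}\phi(m,h)\,e\!\left(\frac{h^3\bar m}Q\right)V(m)W(m,h)\,e\!\left(-\frac{h^3}{Qm}\right).
\]
The function $W$ depends on $k$, is supported on $|h|\lesssim U$, and satisfies $M^iU^j\partial_m^i\partial_h^jW\ll_{i,j}H^{C(i+j)\theta}$. We will prove
\begin{equation}\label{eq:goal}
\sum_{0<|k|\lesssim K}\Sigma_k\lesssim M^{\frac12}H^{-\varpi}.
\end{equation}
This gives the theorem once $\theta$ is small enough.

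\medskip\noindent\emph{Step 2: Poisson summation in $m$ and $h$.}
Working modulo $Q$, we get $\Sigma_k=\sum_{l,j}\cS(l,j)\widehat F_l(j/Q)$, where
\begin{align*}
\cS(l,j)&\coloneqq\frac1{Q^2}\sum_{m,h\bmod Q}\phi(m,h)\,e\!\left(\frac{h^3\bar m+lm+jh}Q\right),\\
F_l(h)&\coloneqq\frac1M\int V(m)W(m,h)\,e\!\left(-\frac{h^3/m+lm}Q\right)dm .
\end{align*}
Each derivative of $VWe(-h^3/Qm)$ costs a factor $\lesssim1$ in $m$, and a factor $\lesssim1/U+U^2/(QM)\lesssim J/Q$ in $h$. By repeated integration by parts, we may therefore restrict to $|l|\le H^3$ and $|j|\lesssim J$ whenever convenient. As a function of $m$, the amplitude $VW$ has size and total variation $\lesssim1$. So we may estimate $F_l$ by the first and second derivative tests.

\medskip\noindent\emph{Step 3: The terms with $l=0$.}
Undoing the Poisson summation in $h$, these terms equal $\sum_h\cG(h)F_0(h)$, where
\[
\cG(h)\coloneqq\frac1Q\sum_{m\bmod Q}\phi(m,h)\,e\!\left(\frac{h^3\bar m}Q\right),\qquad F_0(h)\lesssim\min\!\left\{1,\frac{Mk^2}{|h|^3}\right\}.
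\]
Apply \eqref{eq:phi} with $k''$ the largest divisor of $k$ prime to $q$, and factor $\cG(h)$ by the Chinese remainder theorem. The factor modulo $qk'^2$ has size at most $1$. Translating $\bar m$ by multiples of $q$ shows that it vanishes unless $k'^2\mid h^3$.

For $p^\nu\,\|\,k''$ the factor is $p^{-2\nu}\sum_m\big(\frac mp\big)^\nu e(uh^3m/p^{2\nu})$, where $m$ runs over the units modulo $p^{2\nu}$ and $p\nmid u$. Put $v\coloneqq v_p(h)$.
\begin{itemize}
\item If $3v<2\nu-1$, the factor vanishes.
\item If $3v=2\nu-1$, its size is $p^{-1}$ for even $\nu$ and $p^{-1/2}$ for odd $\nu$.
\item If $3v\ge2\nu$, its size is at most $1$ for even $\nu$, and it vanishes for odd $\nu$.
\end{itemize}
So the factor is bounded by a sum of at most two terms $w\one{p^f\mid h}$, each with $wp^{-f}\le p^{-1-\nu/2}$. Indeed, there are no terms for $\nu=1,3$. The pairs $(w,f)$ are $(p^{-1},1)$ and $(1,2)$ for $\nu=2$, then $(1,3)$ for $\nu=4$, and $(p^{-1/2},3)$ for $\nu=5$. For $\nu\ge6$ we have $wp^{-f}\le p^{-2\nu/3}$.

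The sum of $|F_0(h)|$ over the nonzero multiples of any $n$ is $\lesssim(Mk^2)^{1/3}/n$. Hence
\[
\sum_{h\ne0}|\cG(h)F_0(h)|\lesssim\frac{(Mk^2)^{1/3}}{k'^{2/3}\,k''^{1/2}\rad k''}\lesssim\frac{M^{1/3}K^{1/6}}{\rad k}=\frac{M^{1/2}H^{-1/12}}{\rad k}.
\]
By Rankin's trick, $\sum_{0<|k|\lesssim K}1/\rad k\lesssim1$. The term $h=0$ vanishes unless $k''$ is a square, which leaves $\lesssim K^{1/2}=M^{1/2}H^{-1/4}$ values of $k$. So the terms with $l=0$ satisfy \eqref{eq:goal}.

\medskip\noindent\emph{Step 4: A first bound for $l\ne0$.}
In $\cS(l,j)$, translate $m$ and $h$ by multiples of $qk$. This preserves $\phi$, and the phase changes linearly because $Q\mid(qk)^2$. So only the critical points of the phase modulo $k$ contribute. Writing $h\equiv tm$, we obtain $|\cS(l,j)|\le n(l,j)/k^2$. Here $n(l,j)$ counts the pairs $(m,t)\bmod k$ with $m$ a unit and
\begin{equation}\label{eq:crit}
t^3m\equiv l,\qquad3t^2m\equiv-j\pmod k.
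\end{equation}
These congruences imply $jt\equiv-3l$. Thus $n(l,j)=0$ unless $\gcd(j,k)\mid3l$, and always $n(l,j)\le\gcd(j,k)\gcd(l,k)$. In particular $n(l,j)\le3l^2$. If $j=0$, then $k\mid3l$ and $k\mid3t^2$, so $n(l,0)\ll|k|^{3/2}$.

Put $L_0\coloneqq H^{C\theta}M/H$, with $C$ so large that $|h^3/m^2|\le L_0/2$ on the support of $VW$. For $|l|>L_0$, the first derivative test gives $F_l\lesssim k^2/(M|l|)$. Averaging the greatest common divisors over $j\ne0$ and over $l$, we see that these $l$ contribute to $\Sigma_k$ at most
\[
\lesssim\frac UM\sum_{l,j}\frac{n(l,j)}{|l|}\lesssim\frac UM\big(J+|k|^{\frac12}\big)=\frac MH+\frac{|k|^{1/2}}{H^{1/3}}.
\]
The last term comes from $j=0$.

Terms with $0<|l|\le L_0$ exist only when $M\gtrsim H$. For them $|l|\lesssim1$ and $n(l,j)\lesssim1$. Also $F_l\lesssim|k|M^{-1/2}$: use the first derivative test if $|h|^3\le M^2/8$, and the second otherwise. Parseval's identity for the periodization of $F_l$ modulo $Q$ gives
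\[
\sum_j\big|\widehat F_l(j/Q)\big|^2\lesssim(Q+U)\int|F_l|^2\lesssim(k^2+U)\frac{Uk^2}M .
\]
By Cauchy--Schwarz over $|j|\lesssim J$, these $l$ contribute $\lesssim1+U^{1/2}/|k|$. In total, the terms with $l\ne0$ contribute to $\Sigma_k$ at most
\begin{equation}\label{eq:first}
\lesssim\frac MH+\frac{U^{1/2}}{|k|}+\frac{|k|^{1/2}}{H^{1/3}}.
\end{equation}
Summed over all $k$, the last two terms give $\lesssim M^{1/2}H^{-1/12}$. So in proving \eqref{eq:goal} we may discard all terms with $j=0$, and also any $\lesssim H^{1/2-\varpi}$ values of $k$.

\medskip\noindent\emph{Step 5: Cancellation in $j$.}
Write $|k|=k_0k_1$, where $k_1$ is the product of the primes $p\nmid q$ with $p\,\|\,k$. Then $k_0$ is a squarefull number times a divisor of $q$. So $k_0>H^{2\varpi}$ for $\lesssim KH^{-\varpi}$ values of $k$. By Step 4 we may assume that $k_0\le H^{2\varpi}$ and $|k|>H^{1/2-\varpi}$. Thus $k_1>H^{1/2-3\varpi}$.

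The bounds of Step 4 give $F_l\lesssim1/|l|$ for every $l\ne0$. So the contribution of $l$ to $\Sigma_k$ is
\begin{equation}\label{eq:sup}
\lesssim\frac U{|l|}\,\sup_{\beta\in\R}\Bigg|\sum_{0<|j|\lesssim J}\cS(l,j)e(\beta j)\Bigg|.
\end{equation}
Put $g\coloneqq\gcd(l,k_1)$ and $k_2\coloneqq k_1/g$. Using \eqref{eq:phi}, factor $\cS(l,j)$ according to $Q=qk_0^2\cdot g^2\cdot k_2^2$. The first factor has size at most $1$. The argument leading to \eqref{eq:crit} applies to the other two.

Modulo $g$, the system \eqref{eq:crit} forces $t\equiv j\equiv0$. So the second factor has size at most $\one{g\mid j}/g$. Modulo $k_2$, the system has no solution unless $\gcd(j,k_2)=1$. In that case it has exactly one, namely
\[
m\equiv-j^3\,\overline{27l^2},\qquad h\equiv j^2\,\overline{9l}.
\]
On all lifts of this point we have $h^3\bar m+lm+jh\equiv j^3\,\overline{27l}\bmod k_2^2$. Hence the third factor equals
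\[
k_2^{-2}\leg{-3j}{k_2}e(\beta'j^3),
\]
with $\beta'$ real and independent of $j$.

Suppose $g>H^{8\varpi}$. Then the sum in \eqref{eq:sup} is trivially $\lesssim J/k_1^2$, and the sum of $1/|l|$ over such $l$ is $\lesssim H^{-8\varpi}$. These $l$ contribute $\lesssim UJk_1^{-2}H^{-8\varpi}\lesssim H^{-2\varpi}$.

Suppose $g\le H^{8\varpi}$. Then $H^{1/2-11\varpi}<k_2\lesssim H^{1/2}$. Split $j$ into classes modulo $qk_0^2g^2$. This modulus is prime to $k_2$ and is $\lesssim H^{20\varpi}$. On each class the first two factors are constant. Lemma \ref{lem:mixed}, with modulus $k_2$ and $X=H^{1/3+C\theta}$, bounds the sum over a class by $\lesssim k_2^{-2}H^{1/3-1/432}$. These $l$ therefore contribute
\[
\lesssim U\,H^{20\varpi}\,H^{-1+22\varpi}\,H^{\frac13-\frac1{432}}\lesssim H^{42\varpi-\frac1{432}}\le H^{-2\varpi}.
\]
Summing over $|k|\lesssim K\lesssim M^{1/2}$ completes the proof of \eqref{eq:goal}.
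\end{proof}

\subsection{Coefficients of \texorpdfstring{$1/L$}{1/L} --- GRH}

To pass from $\rho_{a,b}$ to $\mu_E$ we must control prime powers.

\begin{lemma}\label{lem:rho}
Let $p\ge5$, $\nu\ge2$, and $\Delta\neq0$. Then $\rho_{a,b}(p^\nu)=0$ unless $p^{\nu-1}\mid\Delta$, and
\[
|\rho_{a,b}(p^\nu)|\le2p^{\frac\nu2}\gcd(a,b,p^\nu)^{\frac12}.
\]
If $p\,\|\,\Delta$, then $|\rho_{a,b}(p^2)|\le2$.
\end{lemma}

\begin{proof}
Put $f(x)\coloneqq x^3+ax+b$ and $\nu'\coloneqq\lfloor\nu/2\rfloor$. Evaluating the sum over $y$ gives
\[
|\rho_{a,b}(p^\nu)|=p^{-\nu}\Bigg|\sum_{x\bmod p^\nu}\ \sum_{\substack{u\bmod p^\nu\\p\,\nmid u}}\leg up^{\!\nu}e\!\left(\frac{uf(x)}{p^\nu}\right)\Bigg|.
\]
Translating $x$ by multiples of $p^{\nu-\nu'}$ restricts us to $p^{\nu'}\mid f'(x)$. There are at most $2p^{\nu-\nu'}\gcd(a,p^{\nu'})^{1/2}$ such $x$. The sum over $u$ has size at most $p^{\nu/2+\nu'}$, and it vanishes unless $p^{\nu-1}\mid f(x)$.

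The discriminant of $f$ lies in the ideal generated by $f(x)$ and $f'(x)^2$. So if any $x$ survives, then $p^{\nu-1}\mid\Delta$. Moreover $\gcd(a,p^{\nu'})$ then divides $x^2$ and $f(x)$, and hence divides $b$. This proves the first two claims. If $\nu=2$ and $p\,\|\,\Delta$, then $p^2\nmid f(x)$, and the sum over $u$ has size at most $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moebius}]
Put $Y\coloneqq H^{\theta/100}$, and suppose that $n\le Y$ and $x\le H^{1+\theta}$. Fix a large constant $C'$. We claim that, for $H\le H'\le H^{C'}$,
\begin{equation}\label{eq:stable}
H'^{-\frac56}\sum_{E\in\cF(H')}\lambda_E(n)\sum_{m\le x}\mu_E(m)=\mathcal M+O\big(x^{\frac12}H^\eps Y^{-\frac1{10}}\big),
\end{equation}
where $\mathcal M$ does not depend on $H'$. This suffices. Indeed, by \eqref{eq:GRH} and the count in Lemma \ref{lem:equi}, the averages at heights $H$ and $H^{C'}$ then differ by $O(x^{1/2}H^{-c})$. At height $H^{C'}$ we may apply \eqref{eq:D} term by term.

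First insert a smooth weight $\Phi$, supported in $\Omega_\infty$ and equal to $1$ at distance more than $1/Y$ from its boundary. By \eqref{eq:GRH} this costs $O(x^{1/2}H^\eps/Y)$. For $(a,b)\in\mathcal B(H')$, define the Dirichlet polynomials
\[
B_p\coloneqq\mathbf 1_p\,(1-p^{-2s})L_p(s)^{-1},\qquad D_p\coloneqq\sum_{\nu\ge0}\rho_{a,b}(p^\nu)p^{-\nu s}\quad(p\ge5).
\]
Writing $B_p=D_p+(B_p-D_p)$ for $p\nmid6n$ gives, for $\Re s>1$,
\begin{equation}\label{eq:expand}
\one{E\in\cF(H')}\frac{\lambda_E(n)}{L(s,E)}=\zeta(2s)\sum_kw_k(s)\sum_{\gcd(m,6nk)=1}\frac{\rho_{a,b}(m)}{m^s},\qquad
w_k\coloneqq\lambda_E(n)\prod_{p\mid6n}B_p\prod_{p\mid k}(B_p-D_p).
\end{equation}
Here $k$ is squarefree and prime to $6n$.

Put $\|\sum c_ll^{-s}\|\coloneqq\sum|c_l|l^{-1/2}$. By Lemma \ref{lem:rho}, $\|B_p-D_p\|$ is $O(p^{-3/2})$ if $p\nmid\Delta$, and $O(p^{-1})$ if $p\,\|\,\Delta$. For every $p\mid\Delta$, both $\|B_p\|$ and $\|D_p\|$ are $\ll v_p(\Delta)p^{v_p(\gcd(a,b))/2}$. For $p\nmid\Delta$ we have $D_p=L_p(s)^{-1}(1-p^{-2s}L_p(s))$.

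Consequently the sum over $m$ in \eqref{eq:expand} is $1/L(s,E)$ times a Dirichlet series that converges absolutely on $\Re s=\thalf+\eps$. By \eqref{eq:GRH} and the bounds just listed, the coefficients up to $x$ of the $k$-th term of \eqref{eq:expand} have sum
\begin{equation}\label{eq:kterm}
\ll x^{\frac12}(kH)^\eps\gcd(a,b)^{\frac12}\prod_{p\mid k,\ p\,\nmid\Delta}p^{-\frac32}\prod_{p\mid k,\ p\|\Delta}p^{-1}.
\end{equation}
The sum of \eqref{eq:kterm} over all $k$ is $\ll x^{1/2}H^\eps\gcd(a,b)^{1/2}$. If $d\le Y$ and $k>Y^2$, then $k/\gcd(k,d)>Y$. So by Rankin's trick the sum over such $k$ gains a further factor $Y^{-1/3}$.

Let $n_0$ be the largest divisor of $\Delta$ composed of primes dividing $6nk$. Then $n_0\le6nkd^2$. Keep only the terms with $k\le Y^2$ and $n_0\le6Y^5$. By the previous paragraph and Lemma \ref{lem:squares}, the discarded terms fit in the error term of \eqref{eq:stable}.

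Now fix $k$ and a value of $n_0$. The condition that $(a,b)$ has this value of $n_0$ is a congruence condition modulo $q\coloneqq q_0nkn_0\ll Y^8$, where $q_0$ is a fixed power of $6$ divisible by $24$. This condition excludes $\Delta=0$. By Lemma \ref{lem:rho}, the polynomial $w_k$ is constant on each such class, and $\|w_k\|\ll Y^2$. The primes dividing $q$ are exactly those dividing $6nk$. There are $O(Y^{23})$ choices of $k$, $n_0$, and the class.

By Theorem \ref{thm:rho}, the terms of \eqref{eq:expand} with $m>1$ contribute $O(x^{1/2}Y^{25}H^{-\theta+\eps})$ to \eqref{eq:stable}, which is acceptable. For $m=1$, we replace the sum of $\Phi$ over each class by $H'^{5/6}q^{-2}\int\Phi$. The error is again acceptable, and the result does not depend on $H'$. This proves \eqref{eq:stable}.
\end{proof}

\section{Murmurations}\label{sec:murm}

In this section we assume GRH, and $\delta$ denotes a positive constant depending only on $\eta$. Fix $\kappa\in\{0,1\}$ and $\tau\in[-1,1]$. Put $z\coloneqq\kappa\alpha+i\tau$ and
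\[
\cE(\alpha,\gamma)\coloneqq\E_H\big[\fn^zR_E(\alpha,\gamma)\big]-Z(\alpha,\gamma;z).
\]
This is holomorphic for $-\eta\le\Re\alpha\le2$ and $\Re\gamma>0$.

\subsection{From upper bounds to asymptotics}

We propagate the saving in \eqref{eq:D} by convexity. Convexity is used in a related way for ratios of Dirichlet $L$-functions by \v Cech \cite{Cec}.

\begin{lemma}\label{lem:convex}
Assume \eqref{eq:R} for $z=\kappa\alpha+i\tau$, and put $t\coloneqq1+|\Im\alpha|+|\Im\gamma|$. Then
\begin{align}
\cE(\alpha,\gamma)&\ll H^\eps&&\text{for }-\eta\le\Re\alpha\le1,\quad\Re\gamma\ge\eps,\quad t\le\thalf H^{\frac23},\label{eq:E1}\\
\cE(\alpha,\gamma)&\ll t^CH^{-\delta}&&\text{for }\Re\alpha=-\tfrac\eta2,\quad\tfrac\eta4\le\Re\gamma\le\eta.\label{eq:E2}
\end{align}
Without the restriction on $t$, the bound \eqref{eq:E1} holds with an extra factor $t$.
\end{lemma}

\begin{proof}
For $-\eta\le\Re\alpha\le1$ and $\Re\gamma\ge\eps$, GRH and Lemma \ref{lem:A} give $Z\ll t^\eps$. With \eqref{eq:FE} they also give $\cE\ll(Ht^2)^{\eta+\eps}$, which is $O(t)$ when $t>\thalf H^{2/3}$. For $t\le H^{2/3}$ we have $\cE\ll H^\eps$ on $\Re\alpha=1$ by GRH, and on $\Re\alpha=-\eta$ by \eqref{eq:R}. The maximum principle for $\cE(\alpha,\gamma)e^{(\alpha-\alpha_0)^2}$ now gives \eqref{eq:E1} at $\alpha_0$.

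When $\Re\alpha=\Re\gamma=1$, the bound \eqref{eq:D} gives
\[
\cE(\alpha,\gamma)=\sum_{n,m}\frac{\cD(n,m;z)}{n^{1/2+\alpha}m^{1/2+\gamma}}\ll t^CH^{-c}.
\]
Apply the three lines theorem in $\gamma$, between $\Re\gamma=\eta/8$ and $\Re\gamma=1$. This gives $\cE\ll t^CH^{-\delta}$ for $\Re\alpha=1$ and $\eta/4\le\Re\gamma\le\eta$. Apply it again in $\alpha$, between $\Re\alpha=-\eta$ and $\Re\alpha=1$, to obtain \eqref{eq:E2}.
\end{proof}

Put $T\coloneqq H^{3/5}$ and fix a small $\sigma>0$. Suppose that $D(s)=\sum b_nn^{-s}$ has $b_n\ll n^\eps$, and that $D$ is holomorphic and $O(H^\eps)$ for $\Re s\ge\thalf+\sigma$ and $|\Im s|\le T$. The truncated Perron formula and a contour shift give, for $1\ll x\le H^{11/10}$,
\begin{equation}\label{eq:perron}
x^{-\frac12}\sum_{n\le x}b_n=\frac1{2\pi i}\int_{\sigma-iT}^{\sigma+iT}D(\thalf+r)\,x^r\frac{dr}{r+\frac12}+O\big(H^{-\frac1{30}}+x^{-\frac13}\big).
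\end{equation}

\subsection{Averages weighted by root numbers}

Put $X_E\coloneqq H$ if $\kappa=1$, and $X_E\coloneqq N_E$ if $\kappa=0$. For $0<\sigma\le\frac1{100}$, define
\[
\Psi_{\kappa,\tau}(y)\coloneqq\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}G(r)\zeta(1+2r)A(-r,r;-\kappa r+i\tau)\,y^r\frac{dr}{r+\frac12}.
\]
The integrand is $\ll y^\sigma|r|^{-1-2\sigma}$. So the integral converges absolutely, is independent of $\sigma$, and is $O(y^\sigma)$. Comparing Euler factors shows that $\Psi_{1,0}=\Psi$.

\begin{proposition}\label{prop:signed}
Assume \eqref{eq:R} for $z=\kappa\alpha+i\tau$. If $y\le H^\delta$ and $X_Ey\gg1$ for all $E\in\cF(H)$, then
\[
\E_H\!\left[\omega_E\,\fn^{i\tau}\,\frac{\psi_E(X_Ey)}{\sqrt{X_Ey}}\right]=\Psi_{\kappa,\tau}(y)+O\Big(H^{-\delta}+\E_H\big[(X_Ey)^{-\frac13}\big]\Big).
\]
\end{proposition}

\begin{proof}
Let $\Re r=\eta/2$. Differentiate the definition of $\cE$ with respect to $\gamma$ at $(\alpha,\gamma)=(-r,r)$. By \eqref{eq:FE}, we have $G(r)\fn^{-\kappa r}R_E(-r,r)=\omega_EX_E^r$. The factor $1/\zeta(1+\alpha+\gamma)$ of $Z$ vanishes at this point and has derivative $1$. Therefore
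\[
-\E_H\!\left[\omega_E\,\fn^{i\tau}X_E^r\,\frac{L'}L(\thalf+r,E)\right]=G(r)\zeta(1+2r)A(-r,r;-\kappa r+i\tau)+G(r)\,\partial_\gamma\cE(-r,r).
\]
By Cauchy's formula and Lemma \ref{lem:convex}, for $|\Im r|\le T$,
\[
\partial_\gamma\cE(-r,r)\ll\min\big\{H^\eps,|r|^CH^{-\delta}\big\}\ll|r|^{\frac\eta2}H^{\eps-\frac{\delta\eta}{2C}}.
\]
Apply \eqref{eq:perron} to $-L'/L(s,E)$ with $x=X_Ey$, multiply by $\omega_E\fn^{i\tau}$, and average. Since $G(r)/(r+\thalf)\ll|r|^{-1-\eta}$, the term involving $\cE$ contributes $O(y^{\eta/2}H^{\eps-\delta\eta/2C})$. Completing the integral in the main term costs $O(y^{\eta/2}T^{-\eta})$. Now decrease $\delta$.
\end{proof}

\subsection{Averages without root numbers}

\begin{proposition}\label{prop:unsigned}
Assume \eqref{eq:R} for $z=0$. For $2\le x\le H^{1+\delta}$,
\[
x^{-\frac12}\,\E_H[\psi_E(x)]=-1+O(x^{-\delta}).
\]
\end{proposition}

\begin{proof}
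For $p\ge5$, \eqref{eq:moments} gives $\av{\Lambda_E(p)}=0$ and $\av{\Lambda_E(p^2)}=(-1+O(1/p))\log p$. So $\av{\psi_E(x)}=-x^{1/2}+O(x^{1/3})$. Since $-L'/L=L\cdot(1/L)'$,
\[
\E_H[\psi_E(x)]-\av{\psi_E(x)}=-\sum_{nm\le x}\cD(n,m;0)\log m.
\]
Let $c$ be the constant of Theorem \ref{thm:moebius}, and put $Y\coloneqq\thalf H^c$. Let $V$ be smooth, equal to $1$ on $[0,1]$, and equal to $0$ on $[2,\infty)$. Split the sum using $V(n/Y)$ and $1-V(n/Y)$. By Theorem \ref{thm:moebius} and partial summation, the first part is
\[
\ll\sum_{n\le2Y}(x/n)^{\frac12}H^{-c}\log H\ll x^{\frac12}H^{-\frac c3}.
\]

For the second part take $\kappa=\tau=0$, and let $\widetilde V$ be the Mellin transform of $V$. In the region of absolute convergence,
\[
\cE^\sharp(\alpha,\gamma)\coloneqq\sum_{n,m}\big(1-V(n/Y)\big)\frac{\cD(n,m;0)}{n^{1/2+\alpha}m^{1/2+\gamma}}=-\frac1{2\pi i}\int_{-\eta-i\infty}^{-\eta+i\infty}\cE(\alpha+w,\gamma)\widetilde V(w)Y^w\,dw .
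\]
The right hand side continues $\cE^\sharp$ to $\Re\alpha\ge0$, $\Re\gamma>0$. By Lemma \ref{lem:convex} and the rapid decay of $\widetilde V$, it is $O(H^\eps Y^{-\eta})$ when $\Re\gamma\ge\eps$ and $|\Im\alpha|,|\Im\gamma|\le2T$. The Dirichlet series attached to the second part is $D(\thalf+r)=\partial_\gamma\cE^\sharp(r,r)$, and it obeys the same bound by Cauchy's formula. So \eqref{eq:perron} with $\sigma=\eps$ shows that the second part is $\ll x^{1/2}(H^\eps Y^{-\eta}+H^{-1/30}+x^{-1/3})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $x\coloneqq Hy$. By \eqref{eq:FE} and Hypothesis \ref{hyp},
\[
\E_H[\omega_E]=G(\eta)H^{-\eta}\,\E_H\big[\fn^{-\eta}R_E(-\eta,\eta)\big]\ll H^{-\frac\eta2}.
\]
The indicator function of $\cF(H)^\omega$ is $\thalf(1+\omega\omega_E)$. So Proposition \ref{prop:unsigned} and Proposition \ref{prop:signed}, with $\kappa=1$ and $\tau=0$, give
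\[
\frac1{\#\cF(H)^\omega}\sum_{E\in\cF(H)^\omega}\frac{\psi_E(x)}{\sqrt x}=\frac{-1+\omega\Psi(y)+O(x^{-\delta})}{1+O(H^{-\eta/2})}.
\]
As $\Psi(y)\ll y^{1/100}$, this equals $\omega\Psi(y)-1+O(x^{-\delta})$ after decreasing $\delta$.

A prime $p$ divides $\Delta$ for a proportion $O(p^{-1}+H^{-1/2})$ of the curves. When $p\mid N_E$ we have $|\Lambda_E(p^k)|\le p^{-k/2}\log p$. So the bad primes contribute $O(1+\sqrt{x/H})$ to the average of $\psi_E(x)$. A possible term with $p^k=x$ contributes $O(\log x)$. Removing these terms proves the theorem.\qed

\section{Murmuration densities}\label{sec:density}

In this section $\cF(H)$ is the family of Theorem \ref{thm:SS}. We first recall the density of \cite[Conj.\ 1]{SS}. Write $a_n\coloneqq\sqrt n\,\lambda_E(n)$. Let $\mathbf 1_{\rm g}$, $\mathbf 1_{\rm m}$, and $\mathbf 1_{\rm a}$ indicate good, multiplicative, and additive reduction at $p$. For even $\nu$, put
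\[
\ell_{p,\nu}\coloneqq\av{a_{p^\nu}}_p,\qquad\hat\ell_{p,0}\coloneqq\av{\mathbf 1_{\rm g}}_p,\qquad
\hat\ell_{p,\nu}\coloneqq\av{a_{p^\nu}\mathbf 1_{\rm g}-p\,\mathbf 1_{\rm m}-\one{\nu=2}\frac{p^2}{p-1}\mathbf 1_{\rm a}}_{\!p}\quad(\nu\ge2).
\]
For squarefree $q$ and $m\ge1$, put
\[
c_{q,m}\coloneqq\frac{\mu(\gcd(m,q))}{m^2\,\varphi(q/\gcd(m,q))}\prod_{p\mid q}\hat\ell_{p,2v_p(m)}\prod_{p\mid m,\ p\,\nmid q}\ell_{p,2v_p(m)}.
\]
The density is
\begin{equation}\label{eq:M}
M(u)\coloneqq2\pi\sqrt u\,\sum_{q,m}c_{q,m}\,\frac mq\,J_1\!\left(4\pi\sqrt u\,\frac mq\right).
\end{equation}
Sawin and Sutherland prove that this series converges absolutely, uniformly on compact intervals.

\begin{lemma}\label{lem:bessel}
We have $\frac d{du}\big(\sqrt u\,\Psi_{0,0}(u)\big)=M(u)/\sqrt u$.
\end{lemma}

\begin{proof}
Expand
\[
\frac p{p-1}\,\frac{L_p(\frac12-r)}{L_p(\frac12+r)}=\frac p{p-1}\big(1-a_pp^{-1-r}+\mathbf 1_{\rm g}\,p^{-1-2r}\big)\sum_{\nu\ge0}a_{p^\nu}p^{-\nu+\nu r}
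\]
in powers of $p^r$. The unramified quadratic twist preserves $\Omega_p$ and its measure, and it negates $a_p$. So the odd powers have mean zero. The coefficient of $p^{-2r}$ is $\mathbf 1_{\rm g}/(p-1)$. For even $\nu\ge0$, the Hecke relations show that the coefficient of $p^{\nu r}$ is
\[
a_{p^\nu}p^{-\nu}-a_{p^{\nu+2}}p^{-\nu-2},\qquad p^{-\nu}+p^{-\nu-1},\qquad\text{or}\qquad\one{\nu=0}\frac p{p-1},
\]
for good, multiplicative, or additive reduction respectively. Its mean is $\ell_{p,\nu}p^{-\nu}-\hat\ell_{p,\nu+2}p^{-\nu-2}$. Multiplying over $p$ gives
\[
\zeta(1+2r)A(-r,r;0)=\sum_{q,m}c_{q,m}(m/q)^{2r}.
\]
This converges absolutely for $0<\Re r\le\frac1{100}$. Indeed, $\ell_{p,2},\hat\ell_{p,2}\ll1$ by \eqref{eq:moments}, and $\ell_{p,\nu},\hat\ell_{p,\nu}\ll\nu p^{\nu/2}$ for $\nu\ge4$.

Shifting the contour to the right and summing the residues at $r=1,2,\dots$ gives
\[
\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}G(r)\,y^{r+\frac12}\frac{dr}{r+\frac12}=\int_0^y2\pi J_1(4\pi\sqrt u)\,du .
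\]
Hence $\sqrt y\,\Psi_{0,0}(y)=\sum_{q,m}c_{q,m}\int_0^y2\pi\frac mqJ_1\big(4\pi\sqrt u\,\frac mq\big)du$. We may differentiate term by term because \eqref{eq:M} converges uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SS}]
Let $|\tau|\le1$. Taking $\gamma=-\alpha=r$ in \eqref{eq:R} and using \eqref{eq:FE} gives $\E_H[\omega_E\fn^{i\tau}N_E^r]\ll H^\eps$ for $\Re r=\eta$ and $|\Im r|\le H^{2/3}$. Let $V$ be as in the proof of Proposition \ref{prop:unsigned}. Mellin inversion gives
\[
\E_H\big[\omega_E\fn^{i\tau}\big(1-V(2N_EH^{-\frac12})\big)\big]\ll H^{-\frac\eta2+\eps}.
\]
With Lemma \ref{lem:squares}, this shows that $\E_H[\omega_E\fn^{i\tau}]\ll H^{-\delta}$.

Put $\vartheta_E(x)\coloneqq\sum_{p\le x}\lambda_E(p)\log p$. At good primes $\Lambda_E(p^2)=(\lambda_E(p^2)-1)\log p$. So GRH for $\zeta$ and for the symmetric square gives $\psi_E(x)=\vartheta_E(x)-\sqrt x+O(N_E^{1/3+\eps})$ for $x\asymp N_E$. Proposition \ref{prop:signed} with $\kappa=0$ and Lemma \ref{lem:squares} now yield, uniformly for $C_1\le u\le C_2$,
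\begin{equation}\label{eq:theta}
\E_H\big[\omega_E\,\fn^{i\tau}N_E^{-\frac12}\vartheta_E(N_Eu)\big]=\sqrt u\,\Psi_{0,\tau}(u)+O(H^{-\delta}).
\end{equation}

By \eqref{eq:GRH} and partial summation, each curve contributes $O(\log^2H)$ inside the average in the theorem, and inside the average in \eqref{eq:theta}. By Lemma \ref{lem:squares}, we may therefore remove or restore the curves with $N_E\le H^{1/2}$ at will. Each of the other curves contributes
\[
\omega_EN_E^{-\frac12}\int_{C_1}^{C_2}\sqrt u\;\frac{\log\big(N_E\frac{C_1+C_2}2\big)}{\log(N_Eu)}\,d\vartheta_E(N_Eu).
\]
The quotient of logarithms equals $1+g_1(u)/\log N_E+g_2(u)/\log^2N_E$, with fixed smooth $g_1$ and $g_2$, up to an error of $C^1$-norm $O(\log^{-3}H)$. Integrate by parts. The error contributes $O(1/\log H)$. By \eqref{eq:theta} and Lemma \ref{lem:bessel}, the leading $1$ contributes $\int_{C_1}^{C_2}M(u)\,du+O(H^{-\delta})$.

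For $j=1,2$, apply Fourier inversion to a smooth compactly supported function equal to $(1+v)^{-j}$ on $[-\thalf,\thalf]$. This gives a Schwartz function $f_j$ with
\[
(\log N_E)^{-j}=(\log H)^{-j}\int_\R f_j(t)\,\fn^{it/\log H}\,dt\qquad(H^{\frac12}\le N_E\le H^{\frac32}).
\]
Use \eqref{eq:theta} for $|t|\le\log H$, and \eqref{eq:GRH} for $|t|>\log H$. The term containing $g_j$ then contributes $O(\log^{-j}H)$.
\end{proof}

\section{The ratios conjecture at fixed root number}\label{sec:false}

No hypothesis is assumed in this section. We begin with a twisting argument of the kind used by Wong \cite{Won}.

\begin{lemma}\label{lem:signs}
For each $\omega\in\{\pm1\}$ and large $H$, we have $\#\cF(H)^\omega\gg\#\cF(H)$.
\end{lemma}

\begin{proof}
We have $\big(\frac{N_E}{13}\big)=\big(\frac\Delta{13}\big)\big(\frac\iota{13}\big)$ and $\sum_{a,b\bmod13}\big(\frac\Delta{13}\big)=0$. By Lemma \ref{lem:equi}, the symbol $\big(\frac{N_E}{13}\big)$ has mean $o(1)$ and is nonzero for a positive proportion of curves. So it equals $-1$ for a positive proportion of $E\in\cF(13^{-6}H)$. For such $E$, the twist $(13^2a,13^3b)$ lies in $\cF(H)$ and has root number $\big(\frac{-N_E}{13}\big)\omega_E=-\omega_E$.
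\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:false}]
Suppose that \eqref{eq:false} holds. Write $\E^\omega$ for the average over $\cF(H)^\omega$.

We first show that every curve of sign $\omega$ in the family satisfies GRH. Suppose one of them has $L(\thalf+\gamma_0,E)=0$ with $\Re\gamma_0>0$, and take $H$ large. The leading polar coefficient of $\E^\omega[R_E(\alpha,\gamma)]$ at $\gamma=\gamma_0$ is a nontrivial linear combination of distinct $L$-functions $L(\thalf+\alpha,E)$. Distinct newforms are linearly independent, so this coefficient vanishes for only countably many $\alpha$. The other terms of \eqref{eq:false} are regular at $\gamma_0$ for all but countably many $\alpha$. So for some admissible $\alpha$ the left hand side has a pole, which is impossible.

Now fix $\gamma$ with $\Re\gamma=1$, and put
\[
g(\beta)\coloneqq\E^\omega\big[\fn^\beta\big(R_E(\beta,\gamma)-Z(\beta,\gamma)\big)\big].
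\]
By \eqref{eq:FE}, the left hand side of \eqref{eq:false} multiplied by $\omega H^\alpha G(-\alpha)$ equals
\[
f(\alpha)\coloneqq g(-\alpha)-\omega H^\alpha G(-\alpha)Z(\alpha,\gamma).
\]
On $\Re\alpha=\sigma$ we have $f\ll H^{-\delta}(1+|\alpha|)^C$, with $C$ depending on $\delta$. This follows from \eqref{eq:false} for $|\Im\alpha|\le H^\delta$, and from the convexity bound otherwise. On $\Re\alpha=-\sigma$, GRH gives $f\ll H^\eps(1+|\alpha|)^C$.

Apply the three lines theorem at $\Re\alpha=-\sigma/2$. It gives $g(\beta)\ll H^{-\delta'}(1+|\beta|)^C$ on $\Re\beta=\sigma/2$, for some $\delta'>0$. Also $g\ll1$ on $\Re\beta=2$. A second application shows that $g(1)\to0$ as $H\to\infty$.

We have $g(1)=\sum_mb_mm^{-1/2-\gamma}$, where
\[
b_m\coloneqq\E^\omega\big[\fn\,L(\tfrac32,E)\mu_E(m)\big]-\E^\omega[\fn]\av{L(\tfrac32,E)\mu_E(m)}\ll m^\eps
\]
uniformly in $H$. Any subsequential limit of $(b_m)$ defines an absolutely convergent Dirichlet series that vanishes on $\Re\gamma=1$. Hence $b_m\to0$ for each $m$.

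Since $\mu_E(p^2)=\one{p\nmid N_E}$, the function $B\coloneqq\prod_{5\le p\le P}(1-\mu_E(p^2))$ indicates bad reduction at every prime $5\le p\le P$. It is a finite linear combination of values $\mu_E(m)$. So, for fixed $P$,
\[
\E^\omega\big[\fn\,L(\tfrac32,E)B\big]=\E^\omega[\fn]\av{L(\tfrac32,E)B}+o(1).
\]
We have $L(\frac32,E)\asymp1$ uniformly. By Lemma \ref{lem:equi} with imaginary $z$, the quantity $\log\fn$ has a limiting distribution on $\R$. With Lemma \ref{lem:signs} this gives $\E^\omega[\fn]\gg1$. The same two lemmas give $\E^\omega[\fn B]\ll\av{\fn B}+o(1)$. We conclude that $\av{\fn B}\gg\av B$, uniformly in $P$.

On the other hand, let $p\ge5$. The set of $(a,b)\in\Z_p^2$ with $p\mid\Delta$ has measure $p^{-1}$. Its subset with $p\nmid a$ and $p^2\mid\Delta$ has measure $p^{-2}(1-p^{-1})$. On this subset the reduction is multiplicative and $\iota_p\ge p$. Therefore
\[
\frac{\av{\fn B}}{\av B}\ll\prod_{5\le p\le P}\frac{\langle\iota_p^{-1}\one{p\mid\Delta}\rangle_p}{\langle\one{p\mid\Delta}\rangle_p}\le\prod_{5\le p\le P}\left(1-\frac1{2p}\right).
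\]
This tends to $0$ as $P\to\infty$, a contradiction.
\end{proof}

The last part of the proof uses only those $m$ prime to $6$. So it applies equally if the Euler factors of $Z$ at $2$ and $3$ are taken to be the ones printed in \cite{Cow}.

\begin{remark}\label{rem:differ}
In our notation, and with its integral completed, the murmuration term of \cite[Thm.\ 1.1]{Cow} is obtained from \eqref{eq:Psi} by the replacement
\[
\av{\iota_p^{\,r}\,\frac{L_p(\frac12-r)}{L_p(\frac12+r)}}_{\!p}\ \longmapsto\ \av{\iota_p^{\,r}}_p\av{\frac{L_p(\frac12-r)}{L_p(\frac12+r)}}_{\!p},
\]
up to the choice of factors at $2$ and $3$. The resulting function is not $\Psi$. If it were, the two Euler products would agree on $\Re r=\sigma$. By Kronecker's theorem their factors at each $p$ would then be proportional. For $p\ge5$, both sides above equal $1$ at $r=0$. But their coefficients of $p^{-2r}$ are $p^{-1}\av{\one{p\nmid\Delta}}_p$ and $p^{-1}\av{\one{p\nmid\Delta}}_p\av{\one{\iota_p=1}}_p$, and these are different.
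\end{remark}

\begin{thebibliography}{BBLLD23}

\bibitem[BZ08]{BZ} S. Baier and L. Zhao, \emph{On the low-lying zeros of Hasse--Weil $L$-functions for elliptic curves}, Adv. Math. \textbf{219} (2008).

\bibitem[BBLLD23]{BBLLD} J. Bober, A. R. Booker, M. Lee, and D. Lowry-Duda, \emph{Murmurations of modular forms in the weight aspect}, arXiv:2310.07746.

\bibitem[\v Cec21]{Cec} M. \v Cech, \emph{The Ratios conjecture for real Dirichlet characters and multiple Dirichlet series}, arXiv:2110.04409.

\bibitem[CFZ08]{CFZ} B. Conrey, D. W. Farmer, and M. R. Zirnbauer, \emph{Autocorrelation of ratios of $L$-functions}, Commun. Number Theory Phys. \textbf{2} (2008).

\bibitem[Cow24a]{CowC} A. Cowan, \emph{Conductor distributions of elliptic curves}, arXiv:2408.09745.

\bibitem[Cow24b]{Cow} A. Cowan, \emph{Murmurations and ratios conjectures}, arXiv:2408.12723.

\bibitem[DHP15]{DHP} C. David, D. K. Huynh, and J. Parks, \emph{One-level density of families of elliptic curves and the Ratios Conjectures}, Res. Number Theory \textbf{1} (2015); arXiv:1309.1027.

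\bibitem[Est31]{Est} T. Estermann, \emph{Einige S\"atze \"uber quadratfreie Zahlen}, Math. Ann. \textbf{105} (1931).

\bibitem[FI98]{FI} J. Friedlander and H. Iwaniec, \emph{Asymptotic sieve for primes}, Ann. of Math. (2) \textbf{148} (1998).

\bibitem[HLOP25]{HLOP} Y.-H. He, K.-H. Lee, T. Oliver, and A. Pozdnyakov, \emph{Murmurations of elliptic curves}, Exp. Math. \textbf{34} (2025).

\bibitem[IK04]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol.~53, 2004.

\bibitem[Kum26]{Kum} A. J. Kumar, \emph{Murmurations in short intervals for elliptic curves ordered by height}, arXiv:2611.33781.

\bibitem[LOP25]{LOP} K.-H. Lee, T. Oliver, and A. Pozdnyakov, \emph{Murmurations of Dirichlet characters}, Int. Math. Res. Not. (2025).

\bibitem[Ope26]{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, \url{https://github.com/openai/math}.

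\bibitem[SS25]{SS} W. Sawin and A. V. Sutherland, \emph{Murmurations for elliptic curves ordered by height}, arXiv:2504.12295.

\bibitem[Wan21]{Wan} V. Y. Wang, \emph{Sums of cubes and the Ratios Conjectures}, arXiv:2108.03398.

\bibitem[Won01]{Won} S. Wong, \emph{On the density of elliptic curves}, Compositio Math. \textbf{127} (2001).

\bibitem[You06]{You} M. P. Young, \emph{Low-lying zeros of families of elliptic curves}, J. Amer. Math. Soc. \textbf{19} (2006).

\bibitem[Zub25]{Zub} N. Zubrilina, \emph{Murmurations}, Invent. Math. (2025).

\end{thebibliography}
\end{document}
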